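\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{question}[conj]{Question}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\one{{\mathbf 1}}
\def\frm{\mathfrak{m}}
\def\ta{\widetilde{\alpha}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On a conjecture of Svoray: the case of non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Svoray conjectured a sharp lower bound for the $F$-pure threshold of an isolated hypersurface singularity in terms of its Milnor number. We prove it, in every dimension and every characteristic, for Newton non-degenerate singularities. In fact, we obtain a stronger bound, involving the whole sequence $\mu^*$, and we only need non-degeneracy along the face of the Newton polyhedron that meets the diagonal. Over $\C$, we prove the corresponding bound for the minimal exponent of every singularity that is stably equivalent to a non-degenerate one. The general case of the conjecture remains open.
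\end{abstract}

\maketitle

\section{The statement of the problem}

Let $k$ be an algebraically closed field, $R=k[[x_1,\ldots,x_n]]$ with $n\geq 2$, and $\frm$ the maximal ideal of $R$. We say that $f\in R$ has an \emph{isolated singularity} if $f\in\frm^2$ and the ideal $J_f=(\partial_1f,\ldots,\partial_nf)$ has finite colength. This colength is the Milnor number $\mu(f)$. When $k$ has characteristic $p>0$, the $F$-pure threshold of a nonzero $f\in\frm$ is
$$\fpt(f)=\lim_{q=p^e\to\infty}\frac{\max\{m\mid f^m\notin (x_1^q,\ldots,x_n^q)\}}{q}.$$
The following relation between these two invariants was proposed in \cite{Svoray}.

\begin{conj}[Svoray]\label{conj1}
If ${\rm char}(k)=p>0$ and $f$ has an isolated singularity, then
$$\fpt(f)\geq\lambda-\frac{n-1-\lambda}{p},\quad\text{where}\quad\lambda=\min\left\{1,\frac{n}{1+\mu(f)^{1/n}}\right\}.$$
\end{conj}

Svoray proved this for plane curves, for $n\geq p+1$, and for semi-quasi-homogeneous singularities. The last case relies on the estimates of Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang \cite{HNWZ} and of M\"uller \cite{Muller}, which extend those of Bhatt and Singh \cite{BS}.

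The number $n/(1+\mu(f)^{1/n})$ has a natural refinement. For $0\leq i\leq n$, let $\mu^{(i)}(f)$ be the mixed multiplicity of $i$ copies of $J_f$ and $n-i$ copies of $\frm$. Over $\C$, this is the Milnor number of the restriction of $f$ to a general $i$-dimensional linear subspace \cite{Teissier1}. We put
$$\rho_i(f)=\frac{\mu^{(i)}(f)}{\mu^{(i-1)}(f)}\quad\text{and}\quad\gamma(f)=\frac{1}{1+\rho_1(f)}+\ldots+\frac{1}{1+\rho_n(f)}.$$
The $\rho_i(f)$ are at least $1$ and their product is $\mu(f)$. Since $t\mapsto 1/(1+e^t)$ is convex for $t\geq 0$, we get
\begin{equation}\label{eq_Jensen}
\gamma(f)\geq\frac{n}{1+\mu(f)^{1/n}}.
\end{equation}

For a holomorphic germ $f$ with an isolated singularity, let $\ta(f)$ be its \emph{minimal exponent}, that is, its smallest spectral number, normalized so that $\min\{\ta(f),1\}$ is the log canonical threshold. Letting $p$ go to infinity in Conjecture~\ref{conj1} leads to the following question.

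\begin{question}\label{question2}
If $f\in\C\{x_1,\ldots,x_n\}$ has an isolated singularity, is $\ta(f)\geq\gamma(f)$?
\end{question}

For log canonical thresholds of $\frm$-primary ideals, the bound in terms of the multiplicity is due to de Fernex, Ein, and Musta\c{t}\u{a} \cite{dFEM}, and its refinement by mixed multiplicities to Demailly and Pham \cite{DP}. Musta\c{t}\u{a} \cite{Mustata} deduced from the former that the log canonical threshold of $\frm J_f$ is at least $n/(1+\mu(f)^{1/n})$. For $\ta(f)$ itself, Dirks and Musta\c{t}\u{a} \cite{DM} proved Teissier's conjecture that
\begin{equation}\label{eq_Teissier}
\ta(f)\geq\frac{1}{1+\theta_1}+\ldots+\frac{1}{1+\theta_n},
\end{equation}
where $\theta_i$ is the largest polar quotient of a general $i$-dimensional linear section of $f$. Since $\rho_i(f)$ is a weighted mean of the same polar quotients \cite{Teissier2}, Question~\ref{question2} asks whether the maxima in (\ref{eq_Teissier}) can be replaced by means.

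We treat both problems under a non-degeneracy condition. For a nonzero $f=\sum_ua_ux^u\in\frm$, let $P(f)$ be the Newton polyhedron, the convex hull of $\bigcup_{a_u\neq 0}(u+\R_{\geq0}^n)$. With $\one=(1,\ldots,1)$, we put
$$c(f)=\max\{c>0\mid\one\in c\cdot P(f)\}.$$
The \emph{principal face} of $f$ is the smallest face $\sigma$ of $P(f)$ containing $\one/c(f)$. We say that \emph{$f$ has a non-degenerate principal face} if $\sigma$ is compact and, for every nonempty face $\tau$ of $\sigma$ (including $\sigma$), the partial derivatives of $f_{\tau}=\sum_{u\in\tau}a_ux^u$ have no common zero in $(k^*)^n$. We will see that $\sigma$ is always compact for an isolated singularity. Hence the condition holds for all isolated singularities that are Newton non-degenerate in the sense of Kouchnirenko \cite{Kouchnirenko}.

\begin{thm}\label{thm_main1}
Suppose that ${\rm char}(k)=p>0$ and that $f$ has an isolated singularity. If $f$ has a non-degenerate principal face in some system of coordinates, then
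$$\fpt(f)\geq\lambda-\frac{n-1-\lambda}{p},\quad\text{where}\quad\lambda=\min\{1,\gamma(f)\}.$$
In particular, Conjecture~\ref{conj1} holds for $f$.
\end{thm}

\begin{thm}\label{thm_main2}
Let $f\in\C\{x_1,\ldots,x_n\}$ have an isolated singularity. If there is $r\geq0$ such that $f+y_1^2+\ldots+y_r^2$ has a non-degenerate principal face in some system of holomorphic coordinates on $(\C^{n+r},0)$, then
$$\ta(f)\geq\gamma(f)\geq\frac{n}{1+\mu(f)^{1/n}}.$$
\end{thm}

Both proofs pass through $c(f)$. The first step requires no non-degeneracy.

\begin{thm}\label{thm_Newton}
If $f\in R$ has an isolated singularity, with $k$ of arbitrary characteristic, then the principal face of $f$ is compact and $c(f)\geq\gamma(f)$.
\end{thm}

The second step, in positive characteristic, does not require the singularity to be isolated.

\begin{thm}\label{thm_fpt}
Suppose that ${\rm char}(k)=p>0$ and that $f\in\frm$ is nonzero and has a non-degenerate principal face. If $c=c(f)$ and $c'=\min\{c,1\}$, then
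$$\fpt(f)\geq\min\left\{1,\,c-\frac{n-1-c'}{p}\right\}.$$
\end{thm}

For Theorem~\ref{thm_Newton}, we start from the inequality $\mu(f)\geq\prod_i(1/w_i-1)$ of Furuya and Tomari \cite{FT}, for weights $w_i\in(0,1)$ that give $f$ order at least $1$. As in \cite{DP}, we need to convert bounds for products into a bound for a sum. A convexity argument breaks down as soon as some weight exceeds $1/2$, and such weights do occur (see Example~\ref{eg2}). Instead, we move all the weights into $[s,1-s]$ and integrate the resulting inequalities with respect to $s$. For Theorem~\ref{thm_fpt}, we adapt the differentiation argument of \cite{BS} to the semigroup ring of the cone over the principal face.

\begin{rmk}
We do not prove Conjecture~\ref{conj1}, or answer Question~\ref{question2}, for arbitrary isolated singularities. For a degenerate $f$, the number $c(f)$ can be larger than $\ta(f)$ in every system of coordinates. Adding squares of new variables sometimes repairs this. For instance, Stevens \cite{Stevens} showed that every irreducible complex plane curve singularity is stably non-degenerate, but he conjectured that not all singularities are.
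\end{rmk}

\section{Proofs of the main results}

We first recall two facts about mixed multiplicities, for which we refer to \cite[Sections~17.3, 17.4, and 17.7]{HS}. If $I_1,\ldots,I_n$ are $\frm$-primary ideals in $R$, then there is a nonempty Zariski open subset of $\prod_iI_i/\frm I_i$ such that, whenever the classes of the elements $h_i\in I_i$ give a point in this subset, we have
\begin{equation}\label{eq_mixed}
e(I_1,\ldots,I_n)=\dim_kR/(h_1,\ldots,h_n).
\end{equation}
Moreover, by the inequalities of Teissier and Rees--Sharp, the sequence $\mu^{(i)}(f)$ is log-convex. Since $\mu^{(0)}(f)=1$, this gives
\begin{equation}\label{eq_logconvex}
1\leq\rho_1(f)\leq\ldots\leq\rho_n(f).
\end{equation}

For $w\in\R_{\geq0}^n$, we write $|w|=w_1+\ldots+w_n$, and we let $\ord_w(f)$ be the minimum of $\langle w,u\rangle$ over the monomials $x^u$ of $f$. By considering a supporting hyperplane of the rational polyhedron $P(f)$ at $\one/c(f)$, we see that
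\begin{equation}\label{eq_duality}
c(f)=\min\{|w|\ \mid\ w\in\Q_{\geq0}^n,\ \ord_w(f)\geq1\}.
\end{equation}

The case $j=n$ of the next lemma is the inequality from \cite{FT} mentioned above.

\begin{lem}\label{lem1}
Let $f$ have an isolated singularity and let $1>w_1\geq\ldots\geq w_n>0$ be rational numbers such that $\ord_w(f)\geq1$. For $0\leq j\leq n$, we have
$$\mu^{(j)}(f)\geq\prod_{i=1}^j\frac{1-w_i}{w_i}.$$
\end{lem}

\begin{proof}
By (\ref{eq_mixed}), we have $\mu^{(j)}(f)=\dim_kR/(h_1,\ldots,h_n)$, where $h_1,\ldots,h_j$ are suitable $k$-linear combinations of the $\partial_lf$ and $h_{j+1},\ldots,h_n$ are suitable linear forms. After Gaussian elimination in each of the two groups, we may assume that $h_i$ lies in the span of $\partial_if,\ldots,\partial_nf$ for $i\leq j$, and in the span of $x_1,\ldots,x_i$ for $i>j$. Since $\ord_w(\partial_lf)\geq1-w_l$, it follows that $\ord_w(h_i)\geq d_i$, where $d_i=1-w_i$ for $i\leq j$ and $d_i=w_i$ for $i>j$.

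Let $N$ be a positive integer such that all $Nw_i$ are integers. The homomorphism $R\to S=k[[z_1,\ldots,z_n]]$ given by $x_i\mapsto z_i^{Nw_i}$ makes $S$ a free $R$-module of rank $\prod_iNw_i$, and the image of $h_i$ has order at least $Nd_i$. The colength of a system of parameters in $S$ is at least the product of the orders of its elements (see \cite[Theorems~14.9 and 14.10]{Matsumura}). Therefore
$$\mu^{(j)}(f)\cdot\prod_{i=1}^nNw_i=\dim_kS/(h_1,\ldots,h_n)S\geq\prod_{i=1}^nNd_i,$$
which is the desired inequality.
\end{proof}

For $0<s\leq\frac12$, we put
$$\varphi(t)=\log\frac{1-t}{t}\quad\text{and}\quad T_s(t)=\min\big\{\max\{t,s\},1-s\big\}.$$

\begin{lem}\label{lem2}
Let $f$ have an isolated singularity and put $a_i=1/(1+\rho_i(f))$. If $w\in\Q_{\geq0}^n$ satisfies $\ord_w(f)\geq1$, then for every $s\in(0,\frac12]$, the vector $w^s=\big(T_s(w_1),\ldots,T_s(w_n)\big)$ satisfies $\ord_{w^s}(f)\geq1$, and
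\begin{equation}\label{eq_lem2}
\sum_{i=1}^n\varphi\big(T_s(w_i)\big)\leq\sum_{i=1}^n\varphi\big(T_s(a_i)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $x^u$ be a monomial of $f$. If $w_i\leq1-s$ for all $i$ with $u_i>0$, then $\langle w^s,u\rangle\geq\langle w,u\rangle\geq1$. Otherwise, $x^u$ is divisible by a variable of $w^s$-weight $1-s$. Since $f\in\frm^2$, the quotient is a nonconstant monomial, hence it has $w^s$-weight at least $s$. This proves the first assertion.

Both sides of (\ref{eq_lem2}) are continuous in $s$, so we may assume that $s$ is rational. We may also assume that $w_1\geq\ldots\geq w_n$. By (\ref{eq_logconvex}), we have $\frac12\geq a_1\geq\ldots\geq a_n$. Let $j$ be the number of indices $i$ with $a_i\geq s$. Since $\varphi(a_i)=\log\rho_i(f)$, the right-hand side of (\ref{eq_lem2}) is
$$\log\mu^{(j)}(f)+(n-j)\varphi(s).$$
On the left-hand side, the first $j$ terms add up to at most $\log\mu^{(j)}(f)$, by Lemma~\ref{lem1} applied to $w^s$. Each of the remaining terms is at most $\varphi(s)$, as $\varphi$ is decreasing.
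\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Newton}]
We claim that
\begin{equation}\label{eq_integral}
\int_0^{1/2}\varphi\big(T_s(t)\big)(1-2s)\,ds=\tfrac12-t\quad\text{for all}\quad t\in[0,1].
\end{equation}
Both sides change sign when $t$ is replaced by $1-t$, so it is enough to consider $t\leq\frac12$. Since $\varphi'(s)=-1/(s(1-s))$, integration by parts shows that for $t>0$ the integral equals
$$\varphi(t)\,t(1-t)+\Big[\varphi(s)\,s(1-s)\Big]_t^{1/2}+\int_t^{1/2}ds=\tfrac12-t.$$
The case $t=0$ follows by monotone convergence.

Let $w$ achieve the minimum in (\ref{eq_duality}). We have $w_i\leq1$ for all $i$, since replacing $w_i$ by $\min\{w_i,1\}$ preserves the condition $\ord_w(f)\geq1$. If we multiply (\ref{eq_lem2}) by $1-2s$ and integrate, then (\ref{eq_integral}) gives
$$\frac n2-|w|\leq\frac n2-\sum_{i=1}^na_i.$$
In other words, $c(f)\geq\gamma(f)$.

It remains to show that the principal face is compact. Let $n_0$ and $n_1$ be the numbers of coordinates of $w$ equal to $0$ and $1$, respectively. For small $s$, the right-hand side of (\ref{eq_lem2}) is constant, while the left-hand side is $(n_0-n_1)\varphi(s)$ plus a constant. Letting $s$ go to $0$, we get $n_0\leq n_1$. For small rational $s$, we thus have
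$$|w^s|=|w|+(n_0-n_1)s\leq|w|,$$
hence $w^s$ also achieves the minimum in (\ref{eq_duality}). It follows that $\{u\in P(f)\mid\langle w^s,u\rangle=1\}$ is a face of $P(f)$ containing $\one/c(f)$. This face is compact because all coordinates of $w^s$ are positive, and it contains the principal face.
\end{proof}

\bigskip

We turn to Theorem~\ref{thm_fpt}. It is helpful to have in mind the argument from \cite{BS}, for a homogeneous $f$ with an isolated singularity. Let $m$ be minimal such that $f^m\in\frm^{[q]}:=(x_1^q,\ldots,x_n^q)$. If $p$ divides $m$, one passes from $q$ to $q/p$. If not, differentiating gives $f^{m-1}J_f\subseteq\frm^{[q]}$. Since $J_f$ contains all forms of large degree, this forces the degree of $f^{m-1}$ to be large.

In our situation, $f_{\sigma}$ usually has non-isolated singularities, so its Jacobian ideal contains no power of $\frm$. We will therefore multiply only by monomials from the interior of the cone over $\sigma$. The use of semigroup rings and of their Koszul complexes for non-degenerate polynomials goes back to Kouchnirenko \cite{Kouchnirenko}.

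\begin{setup}\label{setup}
Let $f\in\frm$ have a non-degenerate principal face $\sigma$. We put $c=c(f)$, $c'=\min\{c,1\}$, $g=f_{\sigma}$, and $g_i=x_i\partial_ig$. Since $\sigma$ is compact, there is $w\in\Q_{>0}^n$ with $\ord_w(f)=1$ and $\sigma=\{u\in P(f)\mid\langle w,u\rangle=1\}$. We grade $k[x_1,\ldots,x_n]$ by $\deg(x^u)=\langle w,u\rangle$. Then $g$ and the $g_i$ are homogeneous of degree $1$, and $\deg(x^{\one})=c$.

Let $C\subseteq\R_{\geq0}^n$ be the cone over $\sigma$. For a face $F$ of $C$, possibly $\{0\}$, we put $A_F=k[F\cap\Z^n]$, and we let $\omega_F\subseteq A_F$ be the ideal spanned by the $x^u$ with $u$ in the relative interior of $F$. We write $A=A_C$ and $\omega=\omega_C$, so that $A=\bigoplus_F\omega_F$ as vector spaces. There is a surjective ring homomorphism $A\to A_F$ that maps $x^u$ to $0$ for $u\notin F$. We use it to view $A_F$ and $\omega_F$ as $A$-modules, and we put
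$$\overline{A}_F=A_F/(g_1,\ldots,g_n)A_F\quad\text{and}\quad\overline{\omega}_F=\omega_F/(g_1,\ldots,g_n)\omega_F.$$
Finally, let $V_F\subseteq k^n$ be the subspace spanned by the image of $F^{\perp}\cap\Z^n$. Since this lattice is a direct summand of $\Z^n$, we have $\dim_kV_F=n-\dim F$.
\end{setup}

\begin{rmk}\label{rmk_interior}
Since $\one\in C$, no coordinate function vanishes identically on $C$, hence all of them are positive on the relative interior of $C$. It follows that every monomial in $\omega$ is divisible by $x^{\one}$. In particular, it has degree at least $c$. We also have $x^{\one}\in\omega$, by the definition of the principal face.
\end{rmk}

\begin{lem}\label{lem3}
In Set-up~\ref{setup}, the following hold for every face $F$ of $C$, of dimension $d$.
\begin{enumerate}
\item[i)] For every $t\in\Q$, we have $\dim_k(\overline{\omega}_F)_t=\dim_k(\overline{A}_F)_{d-t}$. In particular, $(\overline{\omega}_F)_t=0$ for $t>d$.
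\item[ii)] In the Koszul complex $\omega_F\otimes_k\wedge^{\bullet}k^n$ of $g_1,\ldots,g_n$, the elements of $\omega_F\otimes_kV_F$ are $1$-cycles, and they induce an isomorphism of $\overline{\omega}_F\otimes_kV_F$ with the first homology.
\end{enumerate}
\end{lem}

\begin{proof}
Both assertions are clear if $d=0$, so we assume $d>0$. The variety ${\rm Spec}(A)$ is the union of its vertex and of one torus orbit for each nonempty face $\tau$ of $\sigma$. This orbit is a quotient of $(k^*)^n$, and the restriction of $g_i$ to it pulls back to $x_i\partial_if_{\tau}$. By non-degeneracy, the only common zero of $g_1,\ldots,g_n$ in ${\rm Spec}(A)$ is the vertex. Hence $\overline{A}_F$ is finite-dimensional.

For $\eta\in k^n$, let
$$g_{\eta}=\sum_i\eta_ig_i=\sum_{u\in\sigma}\langle\eta,u\rangle a_ux^u,$$
where the $a_u$ are the coefficients of $f$. If $\eta\in V_F$, then $g_{\eta}$ maps to $0$ in $A_F$. Therefore, if $\eta^1,\ldots,\eta^d$ is a basis of a complement of $V_F$ in $k^n$, the images of $g_{\eta^1},\ldots,g_{\eta^d}$ generate $(g_1,\ldots,g_n)A_F$. They form a homogeneous system of parameters of $A_F$, each of degree $1$.

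By theorems of Hochster and of Danilov and Stanley, $A_F$ is Cohen--Macaulay and $\omega_F$ is its graded canonical module (see \cite[Theorem~6.3.5]{BH}). Our system of parameters is thus a regular sequence on both $A_F$ and $\omega_F$. By \cite[Corollary~3.6.14]{BH}, applied after rescaling the grading to make it integral, we have $\overline{\omega}_F(d)\simeq{\rm Hom}_k(\overline{A}_F,k)$, which gives i). The complex in ii) is the tensor product of the Koszul complex of $g_{\eta^1},\ldots,g_{\eta^d}$ on $\omega_F$, which is a resolution of $\overline{\omega}_F$, with $\wedge^{\bullet}V_F$, which has zero differential. This gives ii).
\end{proof}

For $h=(h_1,\ldots,h_n)\in A^n$, we put $\dv(h)=\sum_ix_i\partial_ih_i$. The next lemma replaces the fact that the Jacobian ideal contains all forms of large degree. To get the precise constant in Conjecture~\ref{conj1}, it is important that we ask only for $\dv(h)$, and not for each $h_i$, to lie in $\omega$.

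\begin{lem}\label{lem4}
In Set-up~\ref{setup}, if $\psi\in\omega$ is homogeneous of degree $D>n-c'$, then there is $h\in A^n$ such that
$$\psi=\sum_{i=1}^nh_ig_i\quad\text{and}\quad\dv(h)\in\omega.$$
\end{lem}

\begin{proof}
The hypothesis says that $D>n-1$ and $D>n-c$. If $\dim C\leq n-1$, then $(\overline{\omega}_C)_D=0$ by Lemma~\ref{lem3}i). In this case we can take $h\in\omega^n$, and we are done.

Suppose that $\dim C=n$. By Remark~\ref{rmk_interior}, we have $\omega_{n-D}=0$, hence $(\overline{A}_C)_D=0$ by Lemma~\ref{lem3}i). We can thus write $\psi=\sum_ih_ig_i$, with all $h_i\in A$ homogeneous of degree $D-1$. We decompose $h=\sum_Fh_F$, with $h_F\in\omega_F\otimes_kk^n$. Adding to $h$ a boundary in the Koszul complex $A\otimes_k\wedge^{\bullet}k^n$ does not change $\sum_ih_ig_i$. We claim that in this way we can arrange that
\begin{equation}\label{eq_normal_form}
h_F=0\ \text{ if }\dim F\leq n-2\quad\text{and}\quad h_F\in\omega_F\otimes_kV_F\ \text{ if }\dim F=n-1.
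\end{equation}

We treat the faces $F\neq C$ one at a time, in order of increasing dimension. When we reach $F$, we have $h_{F'}=0$ for all proper faces $F'$ of $F$, so the image of $h$ in $A_F^n$ is $h_F$. Since $\psi$ maps to $0$ in $A_F$, it follows that $h_F$ is a $1$-cycle in $\omega_F\otimes_k\wedge^{\bullet}k^n$. By Lemma~\ref{lem3}ii), there is $b\in\omega_F\otimes_k\wedge^2k^n$, with coefficients of degree $D-2$, whose boundary differs from $h_F$ by an element of $\omega_F\otimes_kV_F$. If $\dim F\leq n-2$, then $D-1>\dim F$, hence $(\overline{\omega}_F)_{D-1}=0$. In that case we can choose $b$ whose boundary is exactly $h_F$.

We now regard $b$ as an element of $A\otimes_k\wedge^2k^n$, and we subtract from $h$ its boundary computed over $A$. The monomials in this boundary have the form $x^{u+u'}$, with $u$ in the relative interior of $F$ and $u'\in\sigma$. The terms with $u'\in F$ make up the boundary computed over $A_F$. If $u'\notin F$, then $u+u'$ lies in the relative interior of a face that strictly contains $F$. Hence the new $h$ satisfies (\ref{eq_normal_form}) for $F$, and its components at the faces treated earlier are unchanged. This proves the claim.

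If $u\in F$ and $\eta\in V_F$, then $\dv(x^u\otimes\eta)=\langle\eta,u\rangle x^u=0$. We deduce from (\ref{eq_normal_form}) that $\dv(h)=\dv(h_C)$, which lies in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fpt}]
We use the notation in Set-up~\ref{setup}. For $q=p^e$, with $e\geq0$, and a polynomial $Q$, let $[Q]_q$ be the coefficient of $x^{q\one}$ in $Q$. Let $m(q)$ be the smallest nonnegative integer $m$ such that
$$[\psi g^m]_q=0\quad\text{for all}\quad\psi\in\omega.$$
Such an integer exists for degree reasons, and $m(q)\geq1$ because $x^{q\one}\in\omega$.

Since every element of $\omega$ is divisible by $x^{\one}$, the polynomial $g^{m(q)-1}$ contains a monomial all of whose exponents are at most $q-1$. This polynomial is the part of lowest degree of $f^{m(q)-1}$, hence $f^{m(q)-1}\notin\frm^{[q]}$. It is therefore enough to show that
\begin{equation}\label{eq_goal}
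\frac{m(q)}{q}\geq\min\left\{1,\,c-\frac{n-1-c'}{p}\right\}\quad\text{for all}\quad q=p^e.
\end{equation}
We argue by induction on $e$, the case $e=0$ being clear. Let $e\geq1$ and $m=m(q)$.

Suppose first that $p$ divides $m$. For every $\psi\in\omega$ we have $\psi^p\in\omega$, hence
$$\big([\psi g^{m/p}]_{q/p}\big)^p=[\psi^pg^m]_q=0.$$
This gives $m(q/p)\leq m/p$, and (\ref{eq_goal}) follows from the induction hypothesis.

Suppose now that $p$ does not divide $m$. By the minimality of $m$, there is a monomial $\psi\in\omega$ with $[\psi g^{m-1}]_q\neq0$. Its degree is $D=qc-m+1$. If $D>n-c'$, then we choose $h$ as in Lemma~\ref{lem4} and we obtain
$$m\psi g^{m-1}=\sum_{i=1}^nh_i\cdot x_i\partial_i(g^m)=\sum_{i=1}^nx_i\partial_i(h_ig^m)-\dv(h)g^m.$$
For every polynomial $Q$ we have $[x_i\partial_iQ]_q=q[Q]_q=0$. We also have $[\dv(h)g^m]_q=0$, since $\dv(h)\in\omega$. Thus $m[\psi g^{m-1}]_q=0$, a contradiction. We conclude that $D\leq n-c'$, that is,
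$$\frac mq\geq c-\frac{n-1-c'}{q}.$$
Since $n-1-c'\geq0$ and $q\geq p$, this implies (\ref{eq_goal}).
\end{proof}

\bigskip

In characteristic $0$, we use the following known results about a holomorphic germ $f$ with an isolated singularity.
\begin{enumerate}
\item[a)] If $h\in\frm^{\mu(f)+2}$, then $f+h$ is obtained from $f$ by a change of coordinates \cite[Corollary~I.2.24]{GLS}.
\item[b)] If $(f_t)$ is a holomorphic family of germs in $\frm^2$, with $f_0=f$, then $\ta(f_t)\geq\ta(f)$ for $t$ close to $0$ \cite[Theorem~2.11]{Steenbrink}.
\item[c)] We have $\ta(f+y^2)=\ta(f)+\frac12$, by the Thom--Sebastiani theorem for the spectrum \cite{SS}.
\end{enumerate}
We also need the computation of the minimal exponent in the fully non-degenerate case.
\begin{enumerate}
\item[d)] Suppose that $f\in\frm^2$, that $P(f)$ meets every coordinate axis, and that $f_{\tau}$ has no critical point in $(\C^*)^n$ for any compact face $\tau$ of $P(f)$. Then $f$ has an isolated singularity \cite{Kouchnirenko} and $\ta(f)=c(f)$ (see \cite{Varchenko}, \cite{EL}, \cite{Saito}).
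\end{enumerate}

\begin{lem}\label{lem5}
If $f\in\C\{x_1,\ldots,x_n\}$ has an isolated singularity and a non-degenerate principal face, then $\ta(f)\geq c(f)$.
\end{lem}

\begin{proof}
Let $\sigma$, $g$, and $w$ be as in Set-up~\ref{setup}, and let $M$ be a positive integer such that $Mw\in\Z^n$. We fix an integer $N\geq\mu(f)+2$ that is larger than the usual degree of $g$. For general $b_1,\ldots,b_n\in\C$, consider the holomorphic family
$$f_t=t^{-M}f(t^{Mw_1}x_1,\ldots,t^{Mw_n}x_n)+\sum_{i=1}^nb_ix_i^N,\quad\text{with}\quad f_0=g+\sum_{i=1}^nb_ix_i^N.$$
For $t\neq0$, it follows from a) that $f_t$ is obtained from $t^{-M}f$ by a change of coordinates. Hence $\ta(f_t)=\ta(f)$.

Let us check that d) applies to $f_0$. A compact face $\tau$ of $P(f_0)$ that contains the exponent of none of the $x_i^N$ is a face of $\sigma$, so the required condition holds by hypothesis. If $\tau$ contains the exponent of some $x_i^N$, then the hypersurface defined by $(f_0)_{\tau}$ in $(\C^*)^n$ is smooth for general $b_1,\ldots,b_n$, by generic smoothness. Since $(f_0)_{\tau}$ is weighted homogeneous of positive degree, Euler's formula shows that it has no critical point in $(\C^*)^n$.

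Finally, we have $\one/c(f)\in\sigma\subseteq P(f_0)$. Using b) and d), we get $\ta(f)\geq\ta(f_0)=c(f_0)\geq c(f)$.
\end{proof}

\begin{lem}\label{lem6}
If $k=\C$ and $f$ has an isolated singularity, then $\gamma(f+y^2)=\gamma(f)+\frac12$.
\end{lem}

\begin{proof}
It is enough to show that $\mu^{(i)}(f+y^2)=\mu^{(i-1)}(f)$ for $1\leq i\leq n+1$. The Jacobian ideal of $f+y^2$ is $(J_f,y)$, so this is clear for $i=n+1$. For $i\leq n$, it follows from (\ref{eq_mixed}) and Gaussian elimination that $\mu^{(i)}(f+y^2)$ is the colength in $R[[y]]$ of
$$(y+h_0,h_1,\ldots,h_{i-1},\,y+\ell_0,\ell_1,\ldots,\ell_{n-i}),$$
where the $h_j$ are general linear combinations of the partial derivatives of $f$ and the $\ell_j$ are general linear forms in $x_1,\ldots,x_n$. This is equal to the colength in $R$ of
$$(h_1,\ldots,h_{i-1},\,\ell_0-h_0,\ell_1,\ldots,\ell_{n-i}).$$
These generators give a general point of $(J_f/\frm J_f)^{i-1}\times(\frm/\frm^2)^{n-i+1}$. By (\ref{eq_mixed}), the colength is $\mu^{(i-1)}(f)$.
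\end{proof}

The two main theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm_main1}]
Neither $\fpt(f)$ nor $\gamma(f)$ depends on the coordinates, so we may assume that $f$ has a non-degenerate principal face. Let $c'=\min\{c(f),1\}$. By Theorem~\ref{thm_Newton}, we have $c'\geq\lambda$. Since $n-1-c'\geq0$ and $t\mapsto t-(n-1-t)/p$ is increasing, Theorem~\ref{thm_fpt} gives
$$\fpt(f)\geq c'-\frac{n-1-c'}{p}\geq\lambda-\frac{n-1-\lambda}{p}.$$
The same monotonicity and (\ref{eq_Jensen}) give the inequality in Conjecture~\ref{conj1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main2}]
Let $F=f+y_1^2+\ldots+y_r^2$, written in coordinates in which it has a non-degenerate principal face. Using in turn c), Lemma~\ref{lem5}, Theorem~\ref{thm_Newton}, and Lemma~\ref{lem6}, we obtain
$$\ta(f)+\frac r2=\ta(F)\geq c(F)\geq\gamma(F)=\gamma(f)+\frac r2.$$
The second inequality in the theorem is (\ref{eq_Jensen}).
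\end{proof}

\section{Examples}

The first example is a standard one. It shows that the bounds above are attained in every dimension.

\begin{eg}\label{eg1}
Let $f=x_1^d+\ldots+x_n^d$, with $d\geq2$ invertible in $k$. The principal face is the simplex spanned by the exponents of $f$, and it is non-degenerate. Since $J_f$ is a reduction of $\frm^{d-1}$, we have $\mu^{(i)}(f)=(d-1)^i$, and thus
$$c(f)=\gamma(f)=\frac{n}{1+\mu(f)^{1/n}}=\frac nd.$$
Over $\C$ this is also $\ta(f)$, so we have equality in Theorems~\ref{thm_main2} and \ref{thm_Newton}.

Suppose that ${\rm char}(k)=p$, that $d\geq n$, and that $p+1=ad$ for an integer $a$. Every monomial of $f^{n(a-1)+1}$ is divisible by some $x_i^{ad}$, hence this power of $f$ lies in $\frm^{[p]}$. It follows that
$$\fpt(f)\leq\frac{n(a-1)+1}{p}=\frac nd-\frac{n-1-n/d}{p},$$
and we have equality in Theorems~\ref{thm_main1} and \ref{thm_fpt} as well.
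\end{eg}

In the second example, the additional variables in Theorem~\ref{thm_main2} are needed, one of the weights is larger than $1/2$, and the bound is strictly better than (\ref{eq_Teissier}).

\begin{eg}\label{eg2}
Let $f=Q^2+G\in\C[x_1,x_2,x_3]$, where $Q=x_1^2+x_2^2+x_3^2$ and $G=b_1x_1^5+b_2x_2^5+b_3x_3^5$, with $b_1,b_2,b_3$ general. The substitution $y\mapsto\sqrt{-1}\,(y-Q)$ takes $f+y^2$ to
$$F=G+2yQ-y^2.$$
This polynomial satisfies the hypotheses in d). For the faces involving a monomial of $G$ we argue as in Lemma~\ref{lem5}, and for the others the verification is immediate. The weight vector $w=(\frac15,\frac15,\frac15,\frac35)$ satisfies $\ord_w(F)=1$. If $e_1,\ldots,e_4$ is the standard basis of $\Z^4$, we also have
$$\one=\sum_{i=1}^3\Big(\tfrac1{15}\cdot5e_i+\tfrac13\cdot(2e_i+e_4)\Big).$$
Hence $c(F)=\frac65$, the vector $w$ is the only one that achieves the minimum in (\ref{eq_duality}), and $\ta(f)=\frac65-\frac12=\frac7{10}$.

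Kouchnirenko's formula \cite{Kouchnirenko} gives $\mu(f)=\mu(F)=43$. A general plane section of $f$ is the union of two ordinary cusps with distinct tangents, so $\mu^{(2)}(f)=11$, while $\mu^{(1)}(f)=3$. Therefore
$$\gamma(f)=\frac14+\frac3{14}+\frac{11}{54}=\frac{505}{756}>\frac23.$$
On the other hand, the gradient of $f$ vanishes to order at least $4$ along every line in the cone $Q=0$. This gives $\theta_2,\theta_3\geq4$, so the right-hand side of (\ref{eq_Teissier}) is at most $\frac14+\frac15+\frac15=\frac{13}{20}<\frac23$.

Finally, there are no coordinates on $(\C^3,0)$ in which $f$ has a non-degenerate principal face. Indeed, in any coordinates the quartic part of $f$ is the square of a quadratic form $Q'$ of rank $3$. Since some term in the expansion of the determinant of $Q'$ is nonzero, we have $3\ord_v(Q')\leq2|v|$ for all $v\in\Q_{\geq0}^3$. Thus $\ord_v(f)\leq\frac43|v|$, and $c(f)\geq\frac34>\ta(f)$. By Lemma~\ref{lem5}, the principal face is degenerate.
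\end{eg}

\end{document}
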